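\documentclass{amsart}

\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage{microtype}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Span}[1]{\langle #1 \rangle}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\title{Orthogonal bases over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05D10, 11T24, 11B30}

\begin{document}

\begin{abstract}
For fixed odd $q$ and large $d$, we show that a set of non-isotropic vectors in $\F_q^d$ containing no orthogonal basis lies almost entirely in an algebraic obstruction of one of two kinds. This determines the largest density of such a set. In particular, the sharp density threshold for a subset of the unit sphere of $\F_p^d$ to contain an orthonormal basis is $2/p$.
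\end{abstract}

\maketitle

\section{Introduction}

A basic problem of geometric Ramsey theory asks how large a set of vectors in dimension $d$ can be if no $k$ of them are mutually orthogonal. For measurable subsets of the Euclidean unit sphere and $k = 2$, the theorem of Frankl and Wilson~\cite{fw} shows that the density must be exponentially small. The opposite extreme $k = d$ was taken up by Zakharov~\cite{zakharov}, who proved that a set with no orthonormal basis has density at most an absolute constant $c_0 < 1$. He also observed that the band $|x_1| < d^{-1/2}$, whose density is about $0.68$, is such a set.

Over a finite field $\F_q$, the question was raised by Iosevich and Senger~\cite{is}, who found $k$ mutually orthogonal vectors in large subsets of $\F_q^d$ when $d > \binom{k}{2}$. Vinh~\cite{vinh} extended the range to $d \geq 2k - 1$ using the eigenvalues of the orthogonality graph of Alon and Krivelevich~\cite{ak}. For the related problem of isometric copies of a full rank $k$-simplex, Parshall~\cite{parshall} reached $d > k$. These theorems count configurations of fixed size, and none applies to a configuration that spans the space. Here we solve the case $k = d$ for every fixed odd $q$ and large $d$. We describe the dense sets that contain no orthogonal basis, and we obtain the sharp constant in the finite field form of Zakharov's problem.

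Let $q = p^e$ be odd, and let $V$ be a $d$-dimensional space over $\F_q$ with a nondegenerate symmetric bilinear form $x \cdot y$. The main example is $\F_q^d$ with its dot product. We refer to $|x|^2 := x \cdot x$ as the length of $x$. No vector of length zero belongs to an orthogonal basis, so we work inside $V^\times := \{x \in V : |x|^2 \neq 0\}$. Write $\Tr : \F_q \to \F_p$ for the trace, $\zeta := \exp(2\pi i/p)$, $\chi(s) := \zeta^{\Tr s}$, and $\eta$ for the quadratic character of $\F_q$.

By an \emph{invariant} we mean a function on $V^\times$ of one of the two forms
\[
	\omega(x) = \chi\Big(\frac{x \cdot Mx}{|x|^2}\Big), \qquad \omega(x) = \pm\eta(|x|^2),
\]
where $M : V \to V$ is linear and self-adjoint. We call these quadratic and discriminant invariants, respectively. The product of $\omega$ over an orthogonal basis of a nondegenerate subspace $W$ does not depend on the basis. Indeed, it is determined by the trace of the compression of $M$ to $W$ in the first case, and by the dimension and discriminant of $W$ in the second. We denote this product by $\omega(W)$. If $\omega(V) \neq 1$, then the set
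\[
	\{x \in V^\times : \omega(x) = 1\}
\]
contains no orthogonal basis of $V$, and we call it an \emph{obstruction}. Discriminant obstructions underlie the clique-free graphs of Bishnoi, Ihringer and Pepe~\cite{bip}, while quadratic obstructions play the part of Zakharov's band. Our main theorem says that there are essentially no other examples.

\begin{thm}\label{main}
	For every odd $q$ and $\alpha > 0$ there is a constant $C$, independent of $d$, with the following property. Suppose that $A \subseteq V^\times$ has at least $\alpha q^d$ elements outside each hyperplane through the origin. If $A$ contains no orthogonal basis of $V$, then some obstruction contains all but at most $Cq^{d/2}$ elements of $A$.
\end{thm}

The non-isotropic vectors of a hyperplane $\xi^\perp$ themselves lie in an obstruction: take $x \cdot Mx = (\xi \cdot x)(\xi' \cdot x)$ with $\Tr(\xi \cdot \xi') \neq 0$. We may therefore drop the hypothesis on hyperplanes if we accept a larger exceptional set.

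\begin{cor}
	Let $\varepsilon > 0$, and let $d$ be large in terms of $q$ and $\varepsilon$. If $A \subseteq V^\times$ contains no orthogonal basis, then some obstruction contains all but at most $\varepsilon q^d$ elements of $A$.
\end{cor}

Finding the largest obstructions then gives the extremal densities.

\begin{cor}\label{densities}
	Let $V = \F_q^d$ with the dot product. The following hold up to an error $O(q^{-d/2})$, with implied constant depending only on $q$.
	\begin{enumerate}
		\item[(i)] The largest proportion of the unit sphere containing no orthonormal basis is
		\[
			\theta(q) := \frac{1}{p} + \begin{cases} p^{-(e + 1)/2} & \text{if $e$ is odd,} \\ (p - 1)p^{-e/2 - 1} & \text{if $e$ is even.} \end{cases}
		\]
		\item[(ii)] The largest proportion of $V^\times$ containing no orthogonal basis is $\frac12$ if $d$ is odd and $q > 3$, and is $\frac{1}{p} + \frac{p - 1}{pq}$ otherwise.
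	\end{enumerate}
\end{cor}

For $q = p$, the value $\theta(p) = 2/p$ is attained by the band of unit vectors with $\xi \cdot x = \pm 1$, where $\xi \neq 0$ and $|\xi|^2 = d + 1$. This band contains no orthonormal basis, since every such basis satisfies $\sum_i (\xi \cdot x_i)^2 = |\xi|^2$. It also shows that the exponent $d/2$ in Theorem~\ref{main} cannot be lowered. Choose a unit vector $y \in \xi^\perp$ and a totally isotropic subspace $I \subseteq \{\xi, y\}^\perp$ of dimension $d/2 - O(1)$, and add $y + I$ to the band. An orthonormal basis could use at most one of the new vectors, making the sum above equal to $d$ or $d - 1$, so there is still no such basis. On the other hand, the proof of Corollary~\ref{densities} will show that an obstruction containing almost all of the band meets the sphere in the band alone.

Our strategy is to choose most of the basis one vector at a time, controlling densities in orthogonal complements as in~\cite{zakharov}, and to deal with the remaining subspace by the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{rrs}. The obstructions are comparable to the divisibility barriers to perfect matchings of Keevash and Mycroft~\cite{km}. To identify them we prove a finite field counterpart of Gleason's theorem~\cite{gleason}. The argument uses an ultraproduct and gives no explicit value of $C$.

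Section 2 collects notation and standard tools, and Section 3 treats densities in orthogonal complements. Section 4 contains the analogue of Gleason's theorem, which we use in Section 5 to find absorbers. The last section proves Theorem~\ref{main} and Corollary~\ref{densities}.

\section{Setup}

Implied constants depend only on $q$ unless we say otherwise. We write $\E$ for an average, $\widehat{f}(\xi) := \E_x f(x)\chi(-\xi \cdot x)$ for the Fourier transform, $\Span{u}$ for the span of a tuple $u$, and $S_t$ for the sphere $|x|^2 = t$. If $t \neq 0$ and $d \geq 2$, then $q^{d - 1}/2 \leq |S_t| \leq 2q^{d - 1}$; see Theorems 6.26 and 6.27 of~\cite{ln}.

An \emph{$m$-frame} is an $m$-tuple of mutually orthogonal vectors in $V^\times$, and its \emph{shape} is the list of their lengths. Every shape occurs when $m < d$. By Witt's theorem~\cite{lam}, the orthogonal group is transitive on the frames of a given shape, and on the nonzero isotropic vectors. Thus a uniformly random frame of a given shape can be generated one vector at a time, in any order.

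For a quadratic form $Q$ and a linear form $\ell$ on a finite vector space over $\F_p$, diagonalization gives the Gauss sum estimate
\begin{equation}\label{gauss}
	|\E_x \zeta^{Q(x) + \ell(x)}| \leq p^{-\rank(Q)/2}, \quad \text{with equality when } \ell = 0.
\end{equation}
If the coefficients $s_{ij}$ are not all zero, then the form $\Tr \sum_{i \leq j} s_{ij}\, x_i \cdot x_j$ on $V^k$ has rank at least $ed$. Consequently, the set of $k$-tuples with a prescribed Gram matrix has density $q^{-\binom{k + 1}{2}} + O(q^{-d/2})$, and its nontrivial Fourier coefficients are $O(q^{-d/2})$. We refer to this as \emph{Fourier uniformity}. For the same reason, $S_1 \cap w^\perp$ is Fourier uniform in any hyperplane $w^\perp$. Expanding the condition $|x|^2 = t \neq 0$ in characters also gives
\begin{equation}\label{sphereSum}
	q^{1 - d} \sum_{x \in S_t} \chi(x \cdot Mx/t) = \sum_{\lambda \in \F_q} \chi(\lambda)\, \E_x \chi\big(x \cdot (M - \lambda)x/t\big).
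\end{equation}
The term indexed by $\lambda$ has modulus $q^{-\rank(M - \lambda)/2}$, and the ranks for two different values of $\lambda$ add up to at least $d$.

Put $\Delta_h f(x) := f(x + h)\overline{f(x)}$. We need the inverse theorem for the $U^3$ norm, due to Green and Tao~\cite{gt}; see also~\cite{tz}.

\begin{lem}\label{inverse}
	For every odd prime $p$ and $\delta > 0$ there is $c > 0$ such that the following holds for all $N$. If $f : \F_p^N \to \C$ satisfies $|f| \leq 1$ and $\E_{h,w} |\E_x \Delta_h\Delta_w f(x)|^2 \geq \delta$, then $|\E_x f(x)\zeta^{-Q(x) - \ell(x)}| \geq c$ for some quadratic form $Q$ and linear form $\ell$.
\end{lem}

We will prove Theorem~\ref{main} by contradiction. Suppose that it fails for $q$ and $\alpha$. Then there are spaces $V_n$ of dimensions $d_n$, and sets $A_n$ satisfying its hypotheses and containing no orthogonal basis, such that
\begin{equation}\label{counterexample}
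	\text{every obstruction in $V_n$ omits more than $nq^{d_n/2}$ elements of $A_n$.}
\end{equation}
In particular $d_n \to \infty$. We may enlarge $A_n$ so that it is closed under multiplication by $\F_q^*$. Scaling the form changes neither orthogonality nor the family of obstructions, so we may also assume that $|A_n \cap S_1| \geq \alpha q^{d_n - 1}$.

Fix a nonprincipal ultrafilter, to which limits in $n$ and the phrase ``almost all $n$'' will refer. Until Theorem~\ref{main} is proved, $V$ and $A$ denote the ultraproducts of the $V_n$ and the $A_n$. Linear maps, forms and invariants on $V$ are understood to be limits of such objects on the $V_n$. Each $V^k$ carries the Loeb probability measure $\mu$, which extends the limit of normalized counting measure; see~\cite{es}. Fubini's theorem holds for these measures, and every bounded measurable function agrees almost everywhere with a limit of uniformly bounded functions on $V_n^k$. A map $V^k \to V^j$ given by a $j \times k$ matrix of rank $j$ over $\F_q$ preserves measure. Our assumptions give $\mu(A \cap S_1) > 0$ and
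\begin{equation}\label{offHyperplanes}
	\mu(A \setminus \xi^\perp) \geq \alpha \quad \text{for every nonzero } \xi \in V.
\end{equation}
The next lemma lets us impose or remove a condition on $x_i \cdot x_j$ whenever no other factor of an integrand involves both vectors.

\begin{lem}\label{independence}
	Let $i \neq j$, and let $f, g$ be bounded measurable functions on $V^k$, where $f$ does not depend on $x_i$ and $g$ does not depend on $x_j$. Then for every $t \in \F_q$,
	\[
		\int fg\, 1_{x_i \cdot x_j = t} = q^{-1} \int fg.
	\]
\end{lem}

\begin{proof}
	Pass to functions $f_n, g_n$ on the finite spaces, fix the other variables, and expand the indicator in characters. For $s \neq 0$, Cauchy--Schwarz and Plancherel bound $|\E_{x,y} g_n(x)f_n(y)\chi(sx \cdot y)|$ by $q^{-d_n/2}\|f_n\|_\infty\|g_n\|_\infty$.
\end{proof}

For example, testing against arbitrary functions of $y$ shows that a measurable set $T \subseteq V^k$ satisfies
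\begin{equation}\label{typical}
	\mu\big(T \cap (\Span{y}^\perp)^k\big) = q^{-jk}\mu(T) \quad \text{for almost every } y \in V^j.
\end{equation}

\section{Densities in Orthogonal Complements}

In this section $W$ is a finite nondegenerate space of dimension $d$. Given a set $B$ of $m$-frames of a single shape and a nondegenerate subspace $E$ of dimension greater than $m$, let $\rho(B, E)$ be the \emph{square root} of the proportion of frames of that shape in $E$ which belong to $B$. Subsets of a sphere are the case $m = 1$.

Mean square estimates for slices by orthogonal complements appear in~\cite{is} and~\cite{parshall}. We need constants independent of $m$, and we get them by exposing one vector at a time, much as in the analysis of complement walks in~\cite{dd}.

\begin{lem}\label{slicing}
	Let $d \geq m + 2$, and let $(x, u)$ be a uniformly random frame of a given shape in $W$, where $x$ is a vector and $u$ is an $m$-frame. If $X$ and $B$ are sets of possible values of $x$ and $u$, then
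	\begin{align}
		\E_u |\rho(X, \Span{u}^\perp) - \rho(X, W)|^2 &= O(q^{m - d}), \label{sliceVectors}\\
		\E_x |\rho(B, x^\perp) - \rho(B, W)|^2 &= O(q^{m - d}). \label{sliceFrames}
	\end{align}
\end{lem}

\begin{proof}
	Let $f$ have mean zero on the sphere $S_t$ containing $x$. We claim that
	\begin{equation}\label{variance}
		\E \big|\E(f(x) \mid u)\big|^2 = O(q^{m - d})\, \E|f|^2.
	\end{equation}
	For $m = 1$, Plancherel gives
	\[
		\sum_{y \in W} \Big|\sum_{x \in S_t \cap y^\perp} f(x)\Big|^2 = \sum_{y \in W} \Big|\frac1q \sum_{s \neq 0} \sum_{x \in S_t} f(x)\chi(sx \cdot y)\Big|^2 \leq q^d \sum_{x \in S_t} |f(x)|^2,
	\]
	and the claim follows from the sizes of the spheres in $W$ and $y^\perp$. In general, consider the martingale $f_i := \E(f(x) \mid u_1, \ldots, u_i)$. The case $m = 1$, applied inside $\Span{u_1, \ldots, u_i}^\perp$, yields $\E|f_{i + 1} - f_i|^2 = O(q^{i - d})\,\E|f|^2$. Since the increments are orthogonal, summing over $i < m$ proves \eqref{variance}.

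	Now take $f = 1_X - \rho(X, W)^2$ and use $|\sqrt{a} - \sqrt{b}|^2 \leq |a - b|^2/b$ to obtain \eqref{sliceVectors}, the case of an empty set being trivial. For \eqref{sliceFrames}, take $f(x) = \rho(B, x^\perp)^2 - \rho(B, W)^2$. By \eqref{variance} and Cauchy--Schwarz,
	\[
		\E f^2 = \E f(x)1_B(u) = O(q^{(m - d)/2})\,(\E f^2)^{1/2} \rho(B, W),
	\]
	and we conclude in the same way.
\end{proof}

Because these errors are summable over the dimension, we can descend from an arbitrarily large space to one of bounded dimension.

\begin{lem}\label{descent}
	Let $\beta, \varepsilon > 0$, let $m$ be large in terms of $q, \beta, \varepsilon$, and let $d \geq 2m$. Suppose $X \subseteq S_1$ has $\rho(X, W) \geq \beta$, and each of $B_1, B_2, B_3$ is a set of $m$-frames of a single shape. Then $X$ contains $d - 2m$ mutually orthogonal vectors whose orthogonal complement $E$ satisfies $|\rho(B_i, E) - \rho(B_i, W)| \leq \varepsilon$ for $i = 1, 2, 3$.
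\end{lem}

\begin{proof}
	Suppose we have reached a subspace $W'$ of dimension $k > 2m$ with $\rho(X, W') \geq \beta/2$. Add the estimates \eqref{sliceFrames} for $X, B_1, B_2, B_3$ in $W'$, and restrict the average to $X$. This gives $x \in X \cap W'$ such that passing to $W' \cap x^\perp$ changes each of the four values of $\rho$ by $O(\beta^{-1}q^{(m - k)/2})$. The sum of these bounds over $k > 2m$ is $O(\beta^{-1}q^{-m/2})$. For large $m$ it is less than both $\varepsilon$ and $\beta/2$, so the process continues to dimension $2m$.
\end{proof}

\section{Frame Functions}

We return to the ultraproduct, and study the functions that behave like invariants almost everywhere. We borrow their name from Gleason~\cite{gleason}.

\begin{defn}
	A measurable function $\psi : V^\times \to \C$ of modulus one is a \emph{frame function} if, for every $j \geq 1$ and $U \in \mathrm{GL}_j(\F_q)$,
	\begin{equation}\label{frameIdentity}
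		\prod_{i = 1}^j \psi(x_i) = \prod_{i = 1}^j \psi((Ux)_i)
	\end{equation}
	for almost every $x \in V^j$ such that $x$ and $Ux$ are both frames.
\end{defn}

Fix a frame function $\psi$. After changing it on a null set, we may take it to be a limit of functions of modulus one. Let $f$ equal $\psi$ on $S_1$ and zero elsewhere on $V$. Most of our information will come from the Eichler transformation
\begin{equation}\label{eichler}
	(x_1, \ldots, x_p, y_1, \ldots, y_p) \mapsto (x_1 + w, \ldots, x_p + w, y_1 - v, \ldots, y_p - v),
\end{equation}
where $v := \sum_i x_i$ and $w := \sum_i y_i$. If the tuple on the left is orthonormal, then $|v|^2 = |w|^2 = v \cdot w = 0$, and a direct check shows that the tuple on the right is orthonormal too. Thus \eqref{eichler} is given by an orthogonal matrix with entries in $\F_p$.

\begin{lem}\label{differences}
	For almost every $w \in S_0$ and almost every $h \in V$, the function $\Delta_h\Delta_w f$ is almost everywhere constant on its support. Moreover,
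	\[
		\iint \Big|\int \Delta_h\Delta_w f(x)\, dx\Big|^2 dh\, dw > 0.
	\]
\end{lem}

\begin{proof}
	Use the variables $x, x', h, w, x_3, \ldots, x_p, y_1, \ldots, y_{p - 1}$, and define $y_p$ by $w = \sum_i y_i$. Consider the conditions
	\begin{enumerate}
		\item[(a)] $(x_3, \ldots, x_p, y_1, \ldots, y_p)$ is orthonormal;
		\item[(b)] $x_3, \ldots, x_p, y_1, \ldots, y_{p - 1}$ are orthogonal to $x$, $x'$ and $h$;
		\item[(c)] $x \cdot x' = |h|^2/2$.
	\end{enumerate}
	Suppose that these hold and that $D := \Delta_h\Delta_w f(x) \overline{\Delta_h\Delta_w f(x')}$ is nonzero. By (a), $w$ is isotropic. The eight arguments of $f$ are unit vectors, so $w$ is orthogonal to $x, x', h$, and $x \cdot h = x' \cdot h = -|h|^2/2$. It follows that both choices
	\[
		(x_1, x_2) = (x, x' + h), \qquad (x_1, x_2) = (x + h, x')
	\]
	complete the tuple in (a) to an orthonormal $2p$-tuple, and they give the same $v$. Apply \eqref{frameIdentity} with the transformation \eqref{eichler} to both tuples, and divide. The result is that $D = 1$ outside a null set.

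	Hence $D$ and $|D|$ have the same integral over the region defined by (a)--(c). This integral is positive, since every Gram matrix occurs with positive measure. Lemma~\ref{independence} removes (b) from both integrals and then, after we split according to the value of $|h|^2$, removes (c). Integrating (a) over the auxiliary variables leaves a positive constant times $1_{S_0}(w)$ for $w \neq 0$, by Witt's theorem. Therefore
	\[
		\int_{S_0} \int \Big|\int \Delta_h\Delta_w f(x)\, dx\Big|^2 dh\, dw = \int_{S_0} \int \Big(\int |\Delta_h\Delta_w f(x)|\, dx\Big)^2 dh\, dw > 0.
	\]
	This gives the second assertion. The first is the case of equality in the triangle inequality.
\end{proof}

Lemma~\ref{inverse} now supplies a correlation with a quadratic phase. We upgrade it to an identity.

\begin{lem}\label{primeField}
	There are a constant $c$ and an $\F_p$-quadratic form $R : V \to \F_p$ such that $\psi = c\,\zeta^R$ almost everywhere on $S_1$.
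\end{lem}

\begin{proof}
	By Lemmas~\ref{inverse} and~\ref{differences}, there are a quadratic form $Q$ and a linear form $\ell$ over $\F_p$ such that $F := f\zeta^{-Q - \ell}$ has nonzero integral. The first assertion of Lemma~\ref{differences} holds for $F$ as well. Our first goal is to show that $F$ agrees on $S_1$ with a convolution.

	Fix a nonzero $w \in S_0$ for which that assertion holds. Put $g := \Delta_w F$, and note that $\sigma := |g|$ is the indicator of $S_1 \cap w^\perp$. There is a measurable function $b$ of modulus one such that
	\[
		g(x + h)\sigma(x) = b(h)g(x)\sigma(x + h)
	\]
	for almost all $x, h \in w^\perp$. Average over $x, h \in w^\perp$. The Fourier uniformity of $\sigma$ gives $(\E g)(\E\sigma) = (\E b)(\E g)(\E\sigma)$. So either $\E g = 0$, or else $b = 1$ almost everywhere and $g$ is almost everywhere constant on its support.

	Set $\kappa(w) := 1_{S_0}(w) \int \Delta_w F(x)\, dx$. Since $\mu(S_1 \cap w^\perp) = q^{-2}$, in either case we have
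	\[
		\overline{\kappa(w)}F(x + w) = q^2|\kappa(w)|^2 F(x)\, 1_{x \cdot w = 0}
	\]
	for almost all $x \in S_1$ and $w \in V$. Integrating in $w$ and using Lemma~\ref{independence},
	\begin{equation}\label{convolution}
		\int \overline{\kappa(w)}F(x + w)\, dw = q\|\kappa\|_2^2\, F(x) \quad \text{for almost every } x \in S_1.
	\end{equation}
	Here $\|\kappa\|_2 > 0$, because Lemma~\ref{independence} also gives
	\[
		\int \kappa = \iint F(x')\overline{F(x)}\, 1_{x \cdot x' = 1}\, dx\, dx' = q^{-1}\Big|\int F\Big|^2.
	\]

	On each $V_n$, the convolution in \eqref{convolution} has Fourier coefficients of $\ell^1$ norm at most $1$. Discarding all but the $N$ largest therefore changes it by at most $N^{-1/2}$ in $L^2$. In the limit, we find that $\psi\zeta^{-Q} = F\zeta^{\ell}$ agrees almost everywhere on $S_1$ with a countable sum $\sum_i a_i\chi(\xi_i \cdot x)$, where $\sum_i |a_i| < \infty$. Choose a maximal $\F_q$-independent subfamily $(\xi_i)_{i \in I}$, and let $\pi(x) := (\xi_i \cdot x)_{i \in I}$ map $V$ to the compact group $K := \F_q^I$. Then
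	\[
		\psi\zeta^{-Q} = \Psi \circ \pi \quad \text{almost everywhere on } S_1
	\]
	for a \emph{continuous} function $\Psi$ on $K$.

	By Fourier uniformity, $\pi$ carries the normalized measure on orthonormal $j$-tuples to Haar measure on $K^j$. Also, $\zeta^{-Q}$ satisfies \eqref{frameIdentity} for every orthogonal matrix $U$ over $\F_p$. By continuity, $\Psi$ has modulus one and satisfies \eqref{frameIdentity} for such $U$ at \emph{every} point of $K^j$. Taking $j = 1$ and $U = -1$ shows that $\Psi$ is even. Taking \eqref{eichler}, and comparing the same two choices of $(x_1, x_2)$ as in Lemma~\ref{differences}, shows that $\Delta_h\Delta_w\Psi$ is a constant function for all $h, w \in K$.

	This constant is symmetric in $h, w$ and multiplicative in each. It therefore equals $\zeta^{B(h, w)}$ for a symmetric $\F_p$-bilinear form $B$, which by continuity depends on finitely many coordinates. The function $\Psi(x)\zeta^{-B(x, x)/2}/\Psi(0)$ is an even character of $K$, and is trivial since $p$ is odd. We may take $R(x) := Q(x) + B(\pi x, \pi x)/2$.
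\end{proof}

To finish the classification, we use matrices with entries outside $\F_p$ and frames of other shapes.

\begin{thm}\label{gleason}
	Every frame function agrees almost everywhere with $c\,\omega(x)$ or with $c\,\omega(x)\eta(|x|^2)$, where $c$ is a constant and $\omega$ is a quadratic invariant.
\end{thm}

\begin{proof}
	Write the form in Lemma~\ref{primeField} as $R(x) = \Tr(x \cdot Lx)$, where $L$ is $\F_p$-linear and $\Tr(x \cdot Ly)$ is symmetric. There is a unique decomposition $L = \sum_{k = 0}^{e - 1} L_k$ into additive maps with $L_k(sx) = s^{p^k}L_k(x)$ for $s \in \F_q$. We show that $L = L_0$.

	Choose a unit vector $b_0 \in \F_p^4$ and isotropic vectors $b_1, b_2 \in b_0^\perp$ with $b_1 \cdot b_2 = 1$. Let $s$ generate the field $\F_q$ over $\F_p$, and put $a := sb_0 + b_1 + \frac12(1 - s^2)b_2 \in \F_q^4$. Then
	\begin{equation}\label{twist}
		\sum_{i = 1}^4 a_i^{1 + p^k} = 1 - \tfrac12\big(s - s^{p^k}\big)^2,
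	\end{equation}
	which equals $1$ for $k = 0$ and for no other $k < e$. In particular, $a$ is the first column of an orthogonal matrix $U$. The form $D(x) := \sum_i R((Ux)_i) - \sum_i R(x_i)$ on $V^4$ vanishes on almost every orthonormal quadruple. Expanding the ten conditions for orthonormality in characters, we obtain
	\[
		1 = \sum_{(s_{ij})_{i \leq j}} \chi\Big({-\sum_i s_{ii}}\Big) \int \zeta^{D(x)} \chi\Big(\sum_{i \leq j} s_{ij}\, x_i \cdot x_j\Big)\, dx.
	\]
	Any two of the quadratic forms occurring here differ by a form of unbounded rank. By \eqref{gauss}, only one term is nonzero, and its form has rank zero. Restricting that form to $(x, 0, 0, 0)$ and polarizing, we see that $y \mapsto \sum_i a_iL(a_iy) - Ly$ is multiplication by a scalar. Now \eqref{twist} forces $L_k = 0$ for $k \neq 0$.

	Thus $L$ is $\F_q$-linear and self-adjoint, and it defines a quadratic invariant $\omega$. After dividing by the frame function $c\,\omega$, we may assume that $\psi = 1$ almost everywhere on $S_1$. Let $t$ be a nonsquare, and solve $t(s_1^2 + s_2^2) = 1$. If $(x, y)$ is a frame of shape $(t, t)$, then $(s_1x + s_2y, s_2x - s_1y)$ is orthonormal, so $\psi(x)\psi(y) = 1$ for almost every such frame. By Lemma~\ref{independence}, the mean of $\psi$ on $S_t$ has square $1$. Hence $\psi$ is almost everywhere equal to a constant $\pm 1$ on $S_t$. The case $j = 1$ of \eqref{frameIdentity} says that $\psi$ is unchanged by scalar multiplication, and the theorem follows.
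\end{proof}

\section{Absorbing Frames}

We now determine which frames can be incorporated into an orthogonal system drawn from $A$.

\begin{defn}
	A finite-dimensional subspace of $V$ is \emph{good} if it has an orthogonal basis contained in $A$. A frame $z$ \emph{absorbs} a frame $u$ if $(u, z)$ is a frame and both $\Span{z}$ and $\Span{u, z}$ are good. We call $u$ \emph{absorbable} if, for some $k \geq 1$, the $k$-frames absorbing it have positive measure.
\end{defn}

An orthogonal sum of good subspaces is good. We begin by showing that good subspaces reach almost every vector, which is our only use of \eqref{offHyperplanes}.

\begin{lem}\label{reach}
	If $N \subseteq V^\times$ has positive measure, then for some $k \geq 1$ the frames $(x, z) \in N \times V^k$ with good span have positive measure.
\end{lem}

\begin{proof}
	We may assume that $N$ lies in a single sphere $S_{t_0}$. Let $T$ be the set of $t$ for which $\mu(A \cap S_t) > 0$, and for $t \in T$ let $f_t$ be the indicator of $A \cap S_t$, normalized to have integral one. We first note that
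	\[
		\delta := \lim_n\, \max_{\xi \neq 0} \prod_{t \in T} |\widehat{f_t}(\xi)| < 1.
	\]
	Otherwise, for some $\xi \neq 0$, the function $\chi(\xi \cdot x)$ would be almost everywhere constant on each $A \cap S_t$. Each constant would be $1$, since $A = -A$. As $A$ is closed under scalars, we would have $\xi \cdot x = 0$ almost everywhere on $A$, contrary to \eqref{offHyperplanes}.

	Given $t_1, t_2, \ldots \in T$, put $s_j := t_1 + \cdots + t_j$ and $K_j := f_{t_1} * \cdots * f_{t_j}$. Let $g_j$ be the probability density of $x_1 + \cdots + x_j$, where $(x_1, \ldots, x_j)$ is a uniformly random frame in $A^j$ of shape $(t_1, \ldots, t_j)$. We claim that
	\begin{equation}\label{sumDensity}
		g_j = q\,1_{S_{s_j}} K_j \quad \text{for } j \geq 2.
	\end{equation}
	Replace the variable $x_{j - 1}$ by $v := x_1 + \cdots + x_{j - 1}$. When we integrate a function of $v + x_j$, Lemma~\ref{independence} removes the conditions $x_i \cdot x_j = 0$ for $i \leq j - 2$. The remaining condition $v \cdot x_j = 0$ has probability $1/q$, and is equivalent to $v + x_j \in S_{s_j}$. Hence $g_j = q\,1_{S_{s_j}}(g_{j - 1} * f_{t_j})$, which proves the claim for $j = 2$. For $j \geq 3$, the Fourier coefficients of $K_{j - 1}$ have bounded $\ell^1$ norm. By Fourier uniformity, those of $(q\,1_{S_{s_{j - 1}}} - 1)K_{j - 1}$ tend uniformly to zero. So $g_{j - 1} * f_{t_j} = K_j$ almost everywhere by induction and Plancherel, proving \eqref{sumDensity}.

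	The set $T$ contains the nonzero squares, so $t_0$ is a sum of one or two elements of $T$. Begin the sequence with these, and follow them with $pr$ copies of every element of $T$. Then $s_j = t_0$ and $\|K_j - 1\|_2 \leq \delta^{pr}\|f_{t_1}\|_2$, so that $\int_N g_j > 0$ for large $r$. Finally, since $t_0 \neq 0$, there is an invertible matrix with first row $(1, \ldots, 1)$ that carries every frame of shape $(t_1, \ldots, t_j)$ to a frame. It preserves spans and measure, which completes the proof.
\end{proof}

For frames $u, v$ with the same number of vectors, write $u \sim v$ if, for some $k \geq 1$, there is a positive measure set of $z \in V^k$ such that $(u, v, z)$ is a frame and both $\Span{u, z}$ and $\Span{v, z}$ are good. We call such a $z$ a \emph{witness}. This relation is measurable and symmetric, and depends only on the spans of $u$ and $v$. It adapts the notion of reachability used by Lo and Markstr\"om~\cite{lm}, and the lattice we build from it below follows the approach of Han~\cite{han}.

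\begin{lem}\label{rules}
	The following hold for almost every frame $(u, v, u', v')$ or $(u, v, y)$, as appropriate.
	\begin{enumerate}
		\item[(a)] If $u \sim v$ and $u' \sim v'$, then $(u, u') \sim (v, v')$.
		\item[(b)] If $u \sim y$ and $y \sim v$, then $u \sim v$.
		\item[(c)] If $(u, u') \sim (v, v')$ and $u' \sim v'$, then $u \sim v$.
	\end{enumerate}
\end{lem}

\begin{proof}
	In each part, let $z$ and $z'$ denote witnesses for the two hypotheses, in order. By \eqref{typical} and Fubini, outside a null set of frames, each set of witnesses retains positive measure when we require it to be orthogonal to the whole frame. By Lemma~\ref{independence}, a positive measure set of the resulting pairs $(z, z')$ are also orthogonal to each other. These pairs witness (a).

	In (b), the tuple $(y, z, z')$ is a witness for $u, v$, because
	\[
		\Span{u, y, z, z'} = \Span{u, z} \oplus \Span{y, z'}, \qquad \Span{v, y, z, z'} = \Span{y, z} \oplus \Span{v, z'}.
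	\]
	If (b) failed on a set of positive measure, then Fubini would give a pair $u \not\sim v$ with a positive measure set of witnesses $(y, z, z')$, which is absurd. The same reasoning proves (c), with the witness $(u', v', z, z')$ and the good subspaces $\Span{u, u', z} \oplus \Span{v', z'}$ and $\Span{v, v', z} \oplus \Span{u', z'}$.
\end{proof}

These rules organize the frames into an abelian group, whose characters are described by Theorem~\ref{gleason}.

\begin{thm}\label{absorbing}
	There is a finite set $\Omega$ of invariants, each equal to $1$ almost everywhere on $A$, with the following property. For every $m \geq 1$, almost every $m$-frame $u$ satisfying $\omega(\Span{u}) = 1$ for all $\omega \in \Omega$ is absorbable.
\end{thm}

\begin{proof}
	Call a positive measure subset of $V^\times$ a \emph{cell} if almost every orthogonal pair $x, x'$ in it satisfies $x \sim x'$. By \eqref{typical}, $A$ is a cell, with witnesses drawn from $A$ itself. We claim that every $N \subseteq V^\times$ of positive measure contains a cell. By Lemma~\ref{reach} and Cauchy--Schwarz, there is a positive measure set of $(x, y, z)$ such that $x, y \in N$ and both $(x, z)$ and $(y, z)$ are frames with good span. Lemma~\ref{independence} allows us to impose $x \cdot y = 0$, so a positive measure set of pairs in $N$ satisfy $x \sim y$. By Lemma~\ref{rules}(b) and Fubini, $\{x \in N : x \sim y\}$ is then a cell for some $y$. By exhaustion, $V^\times$ is, up to a null set, the disjoint union of a countable family $\mathcal{C}$ of cells that includes $A$.

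	Let $G$ be the free abelian group on $\mathcal{C}$, and let $[A]$ denote the generator corresponding to $A$. The \emph{type} $\tau(u) \in G$ of a frame is the sum of the cells of its vectors. Every nonempty sum of cells is the type of a positive measure set of frames, by Lemma~\ref{independence}. For types with the same number of summands, write $\tau \approx \tau'$ if $u \sim v$ for almost every frame $(u, v)$ with $\tau(u) = \tau$ and $\tau(v) = \tau'$.

	By Lemma~\ref{rules}(a), these relations can be added, and in particular $\tau \approx \tau$ for every type. So the differences $\tau - \tau'$ with $\tau \approx \tau'$ form a subgroup $\Lambda \leq G$. Relations can also be subtracted: if $\tau + \sigma \approx \tau' + \sigma'$ and $\sigma \approx \sigma'$, then $\tau \approx \tau'$. Indeed, by \eqref{typical}, almost every frame $(u, v)$ of types $\tau, \tau'$ has a positive measure set of extensions by frames $(u', v')$ of types $\sigma, \sigma'$, and Lemma~\ref{rules}(c) applies. It follows that
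	\begin{equation}\label{lattice}
		\tau \approx \tau' \quad \text{if and only if} \quad \tau - \tau' \in \Lambda.
	\end{equation}

	Next, fix $U \in \mathrm{GL}_j(\F_q)$. Suppose that for a positive measure set of $y$, the tuples $y$ and $Uy$ are frames of types $\tau$ and $\tau'$. Almost every frame $(u, v)$ of types $\tau, \tau'$ is orthogonal to a positive measure set of these $y$. For almost all such triples we have $u \sim y$ and $Uy \sim v$. Since $\Span{Uy} = \Span{y}$, Lemma~\ref{rules}(b) gives $\tau \approx \tau'$. There are only countably many types, so $\tau(y) - \tau(Uy) \in \Lambda$ for almost every $y$ such that $y$ and $Uy$ are frames.

	Let $\Gamma$ be the compact group of characters of $G$ that are trivial on $\Lambda + \Z[A]$. We have just shown that $\psi_\gamma(x) := \gamma(\tau(x))$ is a frame function for each $\gamma \in \Gamma$. It therefore has one of the forms in Theorem~\ref{gleason}. It equals $1$ on $A$, and it is not almost everywhere constant unless $\gamma$ is trivial.

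	We claim that $\Gamma$ is finite. Let $\gamma$ be nontrivial. If the map $M$ defining the quadratic part of $\psi_\gamma$ is not scalar, then by \eqref{sphereSum} the mean of $\psi_\gamma$ on each sphere has modulus at most $q^{-1/2}$. If $M$ is scalar, then $\psi_\gamma$ is a multiple of $\eta(|x|^2)$, and has mean zero on $V^\times$. So the mean of $\psi_\gamma$ on $V^\times$ has modulus at most $q^{-1/2}$ for nontrivial $\gamma$, and equals $1$ for trivial $\gamma$. This mean is a uniformly convergent sum over the cells, and so is continuous in $\gamma$. Hence the identity is isolated in the compact group $\Gamma$, proving the claim.

	Because $\psi_\gamma = 1$ on $A$, its constant $c$ satisfies $c^{2p} = 1$. A $p$th root of unity can be included in a quadratic invariant by adding a scalar to $M$. Thus, almost everywhere, $\psi_\gamma^2$ is a quadratic invariant, and $\psi_\gamma^p$ is either $1$ or a discriminant invariant. Let $\Omega$ consist of these invariants, for $\gamma \in \Gamma$. For almost every $m$-frame $u$ as in the statement, we have $\gamma(\tau(u))^2 = \gamma(\tau(u))^p = 1$ for all $\gamma$. By duality, $\tau(u) \in \Lambda + \Z[A]$. The coefficients of any element of $\Lambda$ sum to zero, so \eqref{lattice} gives $\tau(u) \approx m[A]$.

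	For almost every such $u$, then, a positive measure set of frames $v \in A^m$ satisfy $u \sim v$. If $z$ is a witness for $u \sim v$, then $(v, z)$ absorbs $u$. Hence $u$ is absorbable.
\end{proof}

\section{Completing a Basis}

We can now contradict \eqref{counterexample}. We will set aside two good subspaces for absorption, correct the values of the invariants with a bounded number of vectors, and then apply Lemma~\ref{descent}.

\begin{proof}[Proof of Theorem~\ref{main}]
	Take $\Omega$ from Theorem~\ref{absorbing}. Since $\mu(A \cap S_1) > 0$, the only discriminant invariant that it can contain is $\eta(|x|^2)$. The map $\phi := (\omega)_{\omega \in \Omega}$ takes values in a finite group $H$, a product of groups of order $p$ and at most one group of order $2$. We also use $\phi$ for the corresponding maps on the $V_n^\times$, and on their frames and nondegenerate subspaces. The element $\phi(V_n) \in H$ is the same for almost all $n$, and we denote it by $\phi(V)$.

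	Call $h \in H$ \emph{available} if
	\[
		\lim_n\, q^{-d_n/2}\,|\{x \in A_n : \phi(x) = h\}| = \infty.
	\]
	Suppose that $\phi(V)$ is outside the subgroup generated by the available elements. Then some character $\gamma$ of $H$ is trivial on that subgroup but not on $\phi(V)$. Replacing $\gamma$ by $\gamma^2$ or $\gamma^p$, we may assume that its order is prime, so that $\gamma \circ \phi$ is an invariant. For almost all $n$, its obstruction omits at most a fixed multiple of $q^{d_n/2}$ elements of $A_n$, contrary to \eqref{counterexample}. Hence $\phi(V) = h_1 \cdots h_r$ with each $h_i$ available. Choose sets $X_i \subseteq A_n \cap \phi^{-1}(h_i)$, each within a single sphere, such that
	\begin{equation}\label{sparse}
		\lim_n\, q^{d_n/4}\rho(X_i, V_n) = \infty.
	\end{equation}

	Let $X := A \cap S_1 \cap \phi^{-1}(1)$, which has positive measure, and let $2\beta$ be the limit of $\rho(X, V_n)$. Set $\varepsilon := |H|^{-1/2}/10$. Fix $m$ large enough for Lemma~\ref{descent}, with $q^{-m/2} \leq 1/(2|H|)$. Let $Z$ be the set of orthonormal $m$-frames $u$ with $\phi(u) = 1$. For each character $\gamma$ of $H$, the mean of $\gamma \circ \phi$ on $S_1$ is either $1$ or of modulus at most $q^{-1/2}$, by \eqref{sphereSum} and the fact that $\phi = 1$ on $X$. Lemma~\ref{independence} therefore gives
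	\begin{equation}\label{manyFrames}
		\lim_n\, \rho(Z, V_n)^2 = \frac{1}{|H|}\sum_{\gamma} \big(\E_{x \in S_1} \gamma(\phi(x))\big)^m \geq \frac{1}{|H|} - q^{-m/2} > (7\varepsilon)^2.
	\end{equation}

	Fix a nonsquare $\nu \in \F_q$. Given orthogonal good subspaces $T_1, T_2$ and $t \in \{1, \nu\}$, let $B_t$ be the set of $m$-frames $u$ of shape $(1, \ldots, 1, t)$ in $W := (T_1 \oplus T_2)^\perp$ such that $\phi(u) = 1$ but at least one of the subspaces $\Span{u} \oplus T_i$ is not good. We choose $T_1, T_2$ at random so as to make both sets $B_t$ small.

	Let $\varepsilon' > 0$. By Theorem~\ref{absorbing}, there are $K$ and $\delta > 0$ such that, apart from a proportion $\varepsilon'$ of the frames of each of our two shapes, every $u$ with $\phi(u) = 1$ is absorbed by a set of $k$-frames of measure at least $\delta$, for some $k \leq K$. Let $G_k$ be the set of $k$-frames with good span, which has positive measure. Take two collections of frames, each consisting of $N$ members of $G_k$ for every $k \leq K$. Choose them uniformly, subject to all $2NK$ frames being mutually orthogonal, and let $T_1, T_2$ be the spans of the two collections. If any member of the $i$th collection absorbs a frame $u$ in $W$, then $\Span{u} \oplus T_i$ is good.

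	Choose in addition a uniformly random frame $u$ of shape $(1, \ldots, 1, t)$ in $W$. By \eqref{typical}, $u$ is uniformly distributed among all frames of its shape. In computing the probability that no member of a collection absorbs $u$, Lemma~\ref{independence} lets us remove the orthogonality conditions between different members. They then become conditionally independent given $u$, each uniform on its set $G_k \cap (\Span{u}^\perp)^k$. So the expected density of $B_t$ in $W$ is at most $\varepsilon' + 2(1 - \delta)^N$. For small $\varepsilon'$ and large $N$, Markov's inequality shows that $\rho(B_1, W)$ and $\rho(B_\nu, W)$ both have limit less than $\varepsilon$ with positive probability.

	Three further properties hold with probability one. First, by \eqref{typical}, the limiting densities of $X$ and $Z$ in $W$ are the same as in $V$. Second, by \eqref{sliceVectors} and Chebyshev's inequality, passing to $W$ changes each $\rho(X_i, \cdot)$ by at most $q^{-d_n/4}$, so that \eqref{sparse} persists. Third, $\phi(T_1) = \phi(T_2) = 1$, because the span of almost every frame avoids the null set $A \setminus \phi^{-1}(1)$. Fix $T_1, T_2$ with all of these properties.

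	We now work in the finite spaces, and let implied constants depend on all the choices made so far. We choose mutually orthogonal vectors $x_i \in X_i \cap W$ for $i = 1, \ldots, r$ in turn. At the $i$th step, add the estimates \eqref{sliceFrames} in the current subspace for $X, Z, B_1, B_\nu, X_1, \ldots, X_r$, and restrict the average to $X_i$. The sum is $O(q^{-d_n})$, so by \eqref{sparse} there is $x_i \in X_i$ whose orthogonal complement changes each value of $\rho$ by $o(q^{-d_n/4})$. In particular, \eqref{sparse} continues to hold. After $r$ steps we reach a subspace $W'$ with $\phi(W') = 1$ which, by \eqref{manyFrames}, satisfies
	\[
		\rho(X, W') \geq \beta, \qquad \rho(Z, W') \geq 7\varepsilon, \qquad \rho(B_1, W'),\ \rho(B_\nu, W') \leq \varepsilon
	\]
	for almost all $n$. Fix one such $n$, with $\dim W' \geq 2m$.

	Lemma~\ref{descent} gives an orthonormal system in $X \cap W'$ whose complement $E$ in $W'$ has dimension $2m$, with $\rho(Z, E) \geq 6\varepsilon$ and $\rho(B_t, E) \leq 2\varepsilon$ for both values of $t$. Since $\phi = 1$ on $X$, we still have $\phi(E) = 1$. For one $t \in \{1, \nu\}$, the space $E$ has an orthogonal basis of shape $(1, \ldots, 1, t)$. Choose such a basis uniformly at random, and split it into $m$-frames $u, u'$. With probability at least $36\varepsilon^2 - 8\varepsilon^2 > 0$, we have $u \in Z \setminus B_1$ and $u' \notin B_t$. In that event $\phi(u) = \phi(u') = 1$, so both $\Span{u} \oplus T_1$ and $\Span{u'} \oplus T_2$ have orthogonal bases in $A_n$. Together with $x_1, \ldots, x_r$ and the system from Lemma~\ref{descent}, these form an orthogonal basis of $V_n$ in $A_n$, a contradiction.
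\end{proof}

It remains to find the largest obstructions in $V = \F_q^d$.

\begin{proof}[Proof of Corollary~\ref{densities}]
	We may assume that $d$ is large. Each of the stated proportions exceeds $1/q$, while a hyperplane contains a proportion $1/q + O(q^{-d/2})$ of each sphere. So Theorem~\ref{main} applies, with $\alpha$ depending only on $q$, to any set of at least the stated size. It therefore suffices to prove the corollary for obstructions.

	Let $\mathcal{O}$ be a nonempty quadratic obstruction defined by $M$, and choose $\lambda \in \F_q$ to minimize $r := \rank(M - \lambda)$. Then $r \geq 1$, since otherwise $\Tr\lambda = 0$ and hence $\Tr(\tr M) = 0$. Averaging \eqref{sphereSum} over the maps $aM$ with $a \in \F_p$ gives
	\begin{equation}\label{obstructionSize}
		\frac{|\mathcal{O} \cap S_t|}{q^{d - 1}} = \frac1p + \frac1p\sum_{a \in \F_p^*} \chi(a\lambda)\, \E_x \chi\Big(\frac{a\,x \cdot (M - \lambda)x}{t}\Big) + O\big(q^{-\max(r, d - r)/2}\big).
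	\end{equation}
	The middle term has modulus at most $(1 - 1/p)q^{-r/2}$.

	For (i), take $t = 1$. If $r \geq 2$, the density is at most $\frac1p + \frac{p - 1}{pq} + O(q^{-d/4})$, which is less than $\theta(q)$. If $r = 1$, then $x \cdot (M - \lambda)x = b(\xi \cdot x)^2$ with $b$ and $\xi$ nonzero. The first two terms of \eqref{obstructionSize} then give the proportion of $z \in \F_q$ with $\Tr(bz^2) = -\Tr\lambda$. Now $\Tr(bz^2)$ is a nondegenerate quadratic form in $e$ variables over $\F_p$. Both discriminants occur as $b$ varies, since the norm map is onto. By Theorems 6.26 and 6.27 of~\cite{ln}, the largest possible proportion is $\theta(q)$. It is attained by an obstruction, because we may choose $|\xi|^2$ to make $\Tr(\tr M) = \Tr(d\lambda + b|\xi|^2)$ nonzero. A discriminant obstruction in $\F_q^d$ contains no unit vectors, so (i) follows.

	When $q = p$, this also shows that an obstruction of density close to $2/p$ meets the unit sphere in a band $\xi \cdot x = \pm 1$. By Fourier uniformity, two different bands overlap in density at most $4/p^2 + o(1)$. This justifies the sharpness example in the introduction.

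	For (ii), average \eqref{obstructionSize} over $t \neq 0$. The middle term depends on $t$ only through a factor $\eta(t)^r$, so it cancels when $r$ is odd. For even $r$, its bound is largest at $r = 2$. That bound is attained with $\lambda = 0$ and $x \cdot Mx = (\xi \cdot x)(\xi' \cdot x)$, where $\xi, \xi'$ are independent and $\Tr(\xi \cdot \xi') \neq 0$. So the largest quadratic obstruction has density $\frac1p + \frac{p - 1}{pq} + O(q^{-d/2})$ in $V^\times$. The only discriminant obstruction is the set of vectors of nonsquare length, which is an obstruction exactly when $d$ is odd and has density $\frac12 + O(q^{-d/2})$. Finally, $\frac1p + \frac{p - 1}{pq}$ equals $\frac59$ when $q = 3$, and is less than $\frac12$ when $q > 3$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ak}
N.~Alon and M.~Krivelevich, \emph{Constructive bounds for a Ramsey-type problem}, Graphs Combin. \textbf{13} (1997), 217--225.

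\bibitem{bip}
A.~Bishnoi, F.~Ihringer, and V.~Pepe, \emph{A construction for clique-free pseudorandom graphs}, Combinatorica \textbf{40} (2020), 307--314.

\bibitem{dd}
Y.~Dikstein and I.~Dinur, \emph{Agreement testing theorems on layered set systems}, 60th IEEE Symposium on Foundations of Computer Science, 2019, pp.~1495--1524.

\bibitem{es}
G.~Elek and B.~Szegedy, \emph{A measure-theoretic approach to the theory of dense hypergraphs}, Adv. Math. \textbf{231} (2012), 1731--1772.

\bibitem{fw}
P.~Frankl and R.~M. Wilson, \emph{Intersection theorems with geometric consequences}, Combinatorica \textbf{1} (1981), 357--368.

\bibitem{gleason}
A.~M. Gleason, \emph{Measures on the closed subspaces of a Hilbert space}, J. Math. Mech. \textbf{6} (1957), 885--893.

\bibitem{gt}
B.~Green and T.~Tao, \emph{An inverse theorem for the Gowers $U^3(G)$ norm}, Proc. Edinb. Math. Soc. (2) \textbf{51} (2008), 73--153.

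\bibitem{han}
J.~Han, \emph{Decision problem for perfect matchings in dense $k$-uniform hypergraphs}, Trans. Amer. Math. Soc. \textbf{369} (2017), 5197--5218.

\bibitem{is}
A.~Iosevich and S.~Senger, \emph{Orthogonal systems in vector spaces over finite fields}, Electron. J. Combin. \textbf{15} (2008); arXiv:0807.0592.

\bibitem{km}
P.~Keevash and R.~Mycroft, \emph{A geometric theory for hypergraph matching}, Mem. Amer. Math. Soc. \textbf{233} (2015), no.~1098.

\bibitem{lam}
T.~Y. Lam, \emph{Introduction to quadratic forms over fields}, Graduate Studies in Mathematics, vol.~67, American Mathematical Society, 2005.

\bibitem{ln}
R.~Lidl and H.~Niederreiter, \emph{Finite fields}, second ed., Cambridge University Press, 1997.

\bibitem{lm}
A.~Lo and K.~Markstr\"om, \emph{$F$-factors in hypergraphs via absorption}, Graphs Combin. \textbf{31} (2015), 679--712.

\bibitem{parshall}
H.~Parshall, \emph{Simplices over finite fields}, Proc. Amer. Math. Soc. \textbf{145} (2017), 2323--2334.

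\bibitem{rrs}
V.~R\"odl, A.~Ruci\'nski, and E.~Szemer\'edi, \emph{Perfect matchings in large uniform hypergraphs with large minimum collective degree}, J. Combin. Theory Ser. A \textbf{116} (2009), 613--636.

\bibitem{tz}
T.~Tao and T.~Ziegler, \emph{The inverse conjecture for the Gowers norm over finite fields via the correspondence principle}, Anal. PDE \textbf{3} (2010), 1--20.

\bibitem{vinh}
L.~A. Vinh, \emph{On the number of orthogonal systems in vector spaces over finite fields}, Electron. J. Combin. \textbf{15} (2008); arXiv:0807.2690.

\bibitem{zakharov}
D.~Zakharov, \emph{Spherical sets avoiding orthonormal bases}, arXiv:2310.06821.

\end{thebibliography}

\end{document}
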